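# Acyclic complexes of pure-projectives: compact generation beyond rings, and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillespie proved that, over any ring, the homotopy category of acyclic complexes of pure-projective modules is compactly generated and fits into a recollement. For geometric purity, we extend this theorem to every quasi-coherent algebra on a quasi-compact semi-separated scheme. For categorical purity, we determine exactly which noetherian schemes satisfy each half of the theorem. The recollement exists only for affine schemes. Compact generation holds if and only if, at each singular point, some global function with affine non-vanishing locus takes the value 1.

## 1. Introduction

Let $\mathcal A$ be a locally finitely presented Grothendieck category. A complex $Y$ is *pure acyclic* if $\operatorname{Hom}(M,Y)$ is acyclic for every finitely presented $M$. The pure derived category $D_{\rm pur}(\mathcal A)$ is the Verdier quotient of $K(\mathcal A)$ by these complexes. Let $S(\mathcal A)$ be its full subcategory of acyclic complexes. By (F1) below,
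$$S(\mathcal A)\simeq K_{ac}(\mathcal{PP}),$$
the homotopy category of acyclic complexes of pure-projective objects.

On a scheme there is a second notion of purity. Let $X$ be quasi-compact and quasi-separated, and let $\mathcal R$ be a quasi-coherent $\mathcal O_X$-algebra, not necessarily commutative. The *geometric* pure derived category $D_\otimes(\mathcal R)$ is the quotient of $K(\operatorname{Qcoh}\mathcal R)$ by the *locally pure acyclic* complexes, those which are pure acyclic on every affine open. Let $S_\otimes(\mathcal R)$ be its full subcategory of acyclic complexes. The two notions of purity agree when $X$ is affine.

For either pair $(T,S)=(D_{\rm pur},S)$ or $(D_\otimes,S_\otimes)$, the quotient $T/S$ is the ordinary derived category $D$. The quotient functor $Q:T\to D$ has a right adjoint, given by K-injective resolutions. We say that *the recollement exists* if $Q$ also has a left adjoint $Q_\lambda$. Then $S\to T\to D$ is a recollement.

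### Previous results

* Gillespie [G] proved that, for every ring $R$, the recollement exists and $S(\operatorname{Mod}R)$ is compactly generated.
* Estrada, Gillespie and Odabaşı [EGO] obtained the geometric recollement for $\mathcal R=\mathcal O_X$ with $X$ quasi-compact and semi-separated. They identify its left term $S_\otimes(\mathcal O_X)$ with $K(X)/\text{K-flat}$ and with the homotopy category $K_{ac}(\mathcal{PI}_\otimes)$ of acyclic complexes of $\otimes$-pure-injectives. They prove that it is *well* generated.
* Compact generation of $D_{\rm pur}(\mathcal A)$ is known [K2, Š]. Slaftsos [Sl] proves a version for $Q$-shaped diagrams over a ring.
* Kanda [Ka] proved that a noetherian scheme *with an ample family of line bundles* is affine if products in $\operatorname{Qcoh}X$ are exact.

### New results

A superscript $c$ denotes compact objects.

**Theorem A.** *Let $X$ be quasi-compact and quasi-separated, and let $\mathcal R$ be a quasi-coherent $\mathcal O_X$-algebra.*

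1. *The finitely presented modules are compact generators of $D_\otimes(\mathcal R)$.*
2. *If $X$ is semi-separated, then $S_\otimes(\mathcal R)\to D_\otimes(\mathcal R)\to D(\operatorname{Qcoh}\mathcal R)$ is a recollement of compactly generated categories. Moreover, $S_\otimes(\mathcal R)^c$ is the idempotent completion of $D_\otimes(\mathcal R)^c/Q_\lambda\big(D(\operatorname{Qcoh}\mathcal R)^c\big)$.*

The case $X=\operatorname{Spec}\mathbb Z$ contains Gillespie's theorem. The case $\mathcal R=\mathcal O_X$ improves the well generation of $K(X)/\text{K-flat}\simeq K_{ac}(\mathcal{PI}_\otimes)$ to compact generation.

We grade complexes homologically. A complex $C$ has *finite type* if its terms are finitely presented and $C_n=0$ for $n\ll0$. It is *projective at $n$* if, for every epimorphism $\beta:B\to C_n$, there are maps $\alpha:C_n\to B$, $s:C_{n-1}\to C_n$ and $s':C_n\to C_{n+1}$ with
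$$1_{C_n}=\beta\alpha+ds'+sd.\tag{1}$$
It is *eventually projective* if this holds for all $n\gg0$. A *resolution* of $M$ is an acyclic complex $\cdots\to Y_1\to Y_0=M\to0$.

**Theorem B.** *Let $\mathcal A$ be a locally finitely presented Grothendieck category.*

1. *The recollement for $D_{\rm pur}(\mathcal A)$ exists if and only if products in $\mathcal A$ are exact. In that case $S(\mathcal A)$ is compactly generated.*
2. *If $\mathcal A$ is locally coherent, the compact objects of $S(\mathcal A)$ are, up to isomorphism, the eventually projective acyclic complexes of finite type.*
3. *If $\mathcal A$ is locally coherent, then $S(\mathcal A)$ is compactly generated if and only if the following holds. Every resolution of a finitely presented object $M$ receives a chain map, equal to the identity on $M$, from an eventually projective resolution of $M$ of finite type.*

Part (1) is formal. Part (2) leads to a complete classification for noetherian schemes. Write $X_f$ for the non-vanishing locus of a function $f$. Call $x$ *singular* if $\mathcal O_{X,x}$ is not regular.

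**Theorem C.** *Let $X$ be any noetherian scheme. The homotopy category of acyclic complexes of pure-projective objects of $\operatorname{Qcoh}X$ is compactly generated if and only if*

> $(*)$ *for every singular point $x\in X$ there is $f\in\Gamma(X,\mathcal O_X)$ such that $X_f$ is affine and $f(x)=1$ in $k(x)$.*

Affine schemes satisfy $(*)$ with $f=1$. Regular schemes satisfy it, as do quasi-affine varieties with finitely many singular points.

If $X$ is connected and proper over a field, every global function is a unit or nilpotent. Hence **for a connected proper scheme of positive dimension over a field, compact generation is equivalent to regularity.** It fails, for example, for a nodal cubic. In contrast, the acyclic complexes of injectives form a compactly generated category on every separated noetherian scheme [K1].

**Theorem D.**

1. *For noetherian $X$, the recollement for $D_{\rm pur}(\operatorname{Qcoh}X)$ exists if and only if $X$ is affine.*
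2. *For noetherian $X$, the recollement for $D_\otimes(\mathcal O_X)$ exists if and only if $X$ is semi-separated.*
3. *Over any field there is a non-semi-separated integral surface $X$ of finite type for which $S_\otimes(\mathcal O_X)$ is not compactly generated.*

Thus both the recollement and the compact generation in Theorem A(2) can fail without semi-separatedness. Theorems B(1) and D(1) together remove the ample family hypothesis from Kanda's theorem.

## 2. Quoted results and formal lemmas

**(F1)** [K2, §4; Š, §5] Every object of $D_{\rm pur}(\mathcal A)$ is isomorphic to a complex $P$ of pure-projectives. For every such $P$, we have $\operatorname{Hom}_{K}(P,-)=\operatorname{Hom}_{D_{\rm pur}}(P,-)$. The restricted Yoneda functor identifies $D_{\rm pur}(\mathcal A)$ with the derived category of modules over the category $\operatorname{fp}\mathcal A$ of finitely presented objects. In particular, these objects are compact generators, and filtered colimits of complexes are homotopy colimits.

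**(F2)** [N1, Theorem 2.1; N2, Corollary 3.2.11, Theorem 8.6.1] A Verdier quotient functor preserves products or coproducts if its kernel is closed under them. Let $T$ be compactly generated. Every product-preserving exact functor out of $T$ has a left adjoint. If $L\subset T$ is a localizing subcategory generated by compact objects of $T$, then $(T/L)^c$ is the idempotent completion of $T^c/L^c$.

**(F3)** [L, §1.4.4] In a cocomplete stable $\infty$-category, if $\operatorname{Hom}(C,-)$ preserves coproducts, then it preserves filtered colimits. If such objects $C$ generate, every object is a filtered colimit of them.

**(F4)** [Sc] The homotopy category of complexes vanishing in sufficiently low degrees, over any additive category, is idempotent complete. By (F1), a retract in $D_{\rm pur}(\mathcal A)$ of a finite type complex is therefore isomorphic to a finite type complex.

**(F5)** [AJPV; N1] If $X$ is quasi-compact and semi-separated, $D(\operatorname{Qcoh}X)$ is compactly generated.

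**(F6)** [St, Tags 01YB, 01YF] Let $X$ be noetherian, $M$ coherent, $N$ quasi-coherent, $I$ a coherent ideal, and $U=X\setminus V(I)$. Deligne's formula states that
$$\operatorname{Hom}(M|_U,N|_U)=\varinjlim_t\operatorname{Hom}(I^tM,N).$$
Also, $M$ has a finite filtration whose factors are nonzero ideal sheaves on integral closed subschemes.

**(F7)** [K1, Theorem 1.1, Lemma 2.1] Let $R$ be a commutative noetherian ring. The inclusion $K_{ac}(\operatorname{Inj}R)\subset K(\operatorname{Inj}R)$ has a left adjoint $I_\lambda$. If $M$ is finitely generated with injective resolution $iM$, then $I_\lambda iM=0$ only if $M$ has finite projective dimension. Moreover, $\operatorname{Hom}_K(iM,E)=\operatorname{Hom}_K(M,E)$ for every complex $E$ of injectives.

We also use the standard affineness criterion: a scheme $V$ is affine if there are global functions $h_1,\dots,h_p$ generating the unit ideal of $\Gamma(V,\mathcal O_V)$ with every $V_{h_i}$ affine.

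**Lemma 2.1.** *An additive functor between locally finitely presented Grothendieck categories which preserves filtered colimits preserves pure acyclic complexes.*

*Proof.* Pure acyclic complexes are exactly those spliced from pure short exact sequences. The latter are exactly the filtered colimits of split short exact sequences. ∎

Such functors therefore act termwise on pure derived categories, and adjunctions between them descend. This applies to inverse and direct image along quasi-compact quasi-separated morphisms. In particular, pure acyclic complexes of sheaves are locally pure acyclic. Over a ring, pure acyclicity can be tested by tensor products, so local pure acyclicity can be checked on one affine cover, or on stalks.

**Lemma 2.2.** *Let $(T,S)$ be either pair, and suppose $T$ is compactly generated. The recollement exists if and only if $S$ is closed under products in $T$. In that case $S$ is compactly generated. If $D$ is also compactly generated, then $S^c$ is the idempotent completion of $T^c/Q_\lambda D^c$.*

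*Proof.* This is the standard argument, as in [K1, G]. The first claim follows from (F2).

In a recollement, the inclusion $S\to T$ has a left adjoint. The inclusion preserves coproducts and detects zero objects, so its left adjoint sends compact generators to compact generators.

Finally, $S\simeq T/Q_\lambda D$. The functor $Q_\lambda$ preserves compact objects because $Q$ preserves coproducts. Apply (F2). ∎

**Proof of Theorem B(1).** Pure acyclic complexes are closed under products, so products in $D_{\rm pur}(\mathcal A)$ are computed termwise. Thus $S(\mathcal A)$ is closed under products exactly when products in $\mathcal A$ are exact. Apply Lemma 2.2. ∎

## 3. Proof of Theorem A

Choose an affine cover $U_1,\dots,U_r$ of $X$. For nonempty $\sigma\subset\{1,\dots,r\}$, let $j_\sigma:U_\sigma=\bigcap_{i\in\sigma}U_i\to X$ be the inclusion.

Let $\check CY$ be the total alternating Čech complex of $Y$. It has a finite, degreewise split filtration whose factors are shifts of the complexes $j_{\sigma*}j_\sigma^*Y$. The functor $\check C$ preserves coproducts. The cone of $Y\to\check CY$ is contractible on each $U_i$, so it is locally pure acyclic.

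Let $W$ be locally pure acyclic. For $i\in\sigma$, the complex $j_\sigma^*W$ is a restriction of the pure acyclic complex $W|_{U_i}$. By Lemma 2.1 it is pure acyclic, even if $U_\sigma$ is not affine. Adjunction gives $\operatorname{Hom}_{D_{\rm pur}}(W,j_{\sigma*}j_\sigma^*Y)=0$, and hence $\operatorname{Hom}_{D_{\rm pur}}(W,\check CY)=0$.

It follows that $\check C$ is a fully faithful right adjoint of $D_{\rm pur}\to D_\otimes$. In particular, for finitely presented $M$,
$$\operatorname{Hom}_{D_\otimes}(M[n],Y)=H_n\operatorname{Hom}(M,\check CY).$$
The right side preserves coproducts in $Y$. If it vanishes for all $M$ and $n$, then $\check CY$ is pure acyclic, so $Y=0$ in $D_\otimes$. This proves (1).

The adjunction also shows that the product of a family $(Y^a)$ in $D_\otimes$ is the termwise product $\prod_a\check CY^a$. This complex has a finite filtration whose factors are shifts of
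$$\prod_a j_{\sigma*}j_\sigma^*Y^a=j_{\sigma*}\prod_a j_\sigma^*Y^a.$$
Suppose $X$ is semi-separated. Then $U_\sigma$ is affine, so products on $U_\sigma$ are exact. The morphism $j_\sigma$ is affine, so $j_{\sigma*}$ is exact. Thus $S_\otimes(\mathcal R)$ is closed under products, and Lemma 2.2 applies.

It remains to check that $D(\operatorname{Qcoh}\mathcal R)$ is compactly generated. The functor $\mathcal R\otimes_{\mathcal O_X}-$ and the forgetful functor preserve local pure acyclicity, so they give an adjunction on $D_\otimes$. For $P\in D(\operatorname{Qcoh}X)$, the object $\mathcal R\otimes Q_\lambda P$ is therefore left orthogonal to $S_\otimes(\mathcal R)$. Consequently
$$\operatorname{Hom}_{D(\operatorname{Qcoh}\mathcal R)}(\mathcal R\otimes Q_\lambda P,Y)=\operatorname{Hom}_{D_\otimes(\mathcal R)}(\mathcal R\otimes Q_\lambda P,Y)=\operatorname{Hom}_{D(\operatorname{Qcoh}X)}(P,Y).$$
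Letting $P$ range over the compact generators from (F5) gives compact generators of $D(\operatorname{Qcoh}\mathcal R)$. ∎

## 4. Compact acyclic complexes

In this section $\mathcal A$ is locally coherent. The pair $(T,S)$ is $(D_{\rm pur}(\mathcal A),S(\mathcal A))$ or, when $\mathcal A=\operatorname{Qcoh}X$ with $X$ noetherian, the geometric pair.

**Lemma 4.1.** *Let $Y$ be acyclic. Every chain map $F\to Y$ with $F$ of finite type factors through an acyclic complex of finite type. Moreover, $Y$ is a filtered colimit of acyclic complexes of finite type.*

*Proof.* Suppose $F$ is exact in degrees below $n$. The object $Z_nF$ is finitely presented, and $Z_nF\times_{Z_nY}Y_{n+1}\to Z_nF$ is an epimorphism. Choose a map from a finitely presented $B$ to this pullback such that $B\to Z_nF$ is an epimorphism. Replacing $F_{n+1}$ by $F_{n+1}\oplus B$ makes $F$ exact in degree $n$, and the map to $Y$ extends. Continue upwards. Each term is changed at most once.

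The category of finite type complexes over $Y$ is essentially small and has finite colimits, so it is filtered. Its colimit is $Y$, since every finitely presented object of the category of complexes has finite type. By the first claim, its acyclic members form a cofinal subcategory. ∎

For $N\in\mathbb Z\cup\{-\infty\}$, call $C\in T$ *$N$-tame* if

* $C$ is a retract in $T$ of a finite type complex, and
* $\operatorname{Hom}_T(C,Y)=0$ for every acyclic $Y$ vanishing in degrees below $N$.

**Lemma 4.2.** *(a) Every compact object of $S$ is $N$-tame for some $N\in\mathbb Z$.*

*(b) If the recollement exists and $M$ is finitely presented, then $Q_\lambda M$ is $(-\infty)$-tame.*

*Proof.* (a) Filtered colimits of complexes are homotopy colimits in $D_{\rm pur}$, and hence in its localization $D_\otimes$. The subcategory $S$ is closed under homotopy colimits. By Lemma 4.1 and (F3), the identity of a compact object $C$ factors through a finite type complex.

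If no $N$ works, choose for each $n\ge0$ a nonzero map $C\to Y^n$, with $Y^n$ acyclic and zero in degrees below $n$. The sum $\bigoplus Y^n$ is finite in each degree. In the geometric case, so is $\bigoplus\check CY^n$. Hence $\bigoplus Y^n$ is also the product in $T$. We obtain a map $C\to\bigoplus Y^n$ with infinitely many nonzero components, contradicting compactness.

(b) There is a triangle $Q_\lambda M\to M\to Y\to$ with $Y$ acyclic. By the calculus of fractions, we may assume that $M\to Y$ is a chain map. Factor it through an acyclic finite type complex $G$. The resulting quasi-isomorphism $\operatorname{cone}(M\to G)[-1]\to Q_\lambda M$ has a section in $T$, because $Q_\lambda M$ is left orthogonal to $S$. ∎

**Test complexes.** Given a complex $G$ and an epimorphism $\beta:B\to G_n$, form the acyclic complex
$$Y(\beta)=\big(\ker(\beta,d)\to B\oplus G_{n+1}\xrightarrow{(\beta,d)}G_n\big)$$
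in degrees $n+2,n+1,n$. There is a chain map $t_\beta:G\to Y(\beta)$ with components $(0,d)$, $(0,1)$ and $1$ in these degrees. If $\iota:F\to G$ is a chain map and $t_\beta\iota$ is null-homotopic, then degree $n$ of the homotopy gives
$$\iota_n=\beta\alpha+ds'+sd.\tag{2}$$
Together with (F1) and (F4), this proves:

**Lemma 4.3.** *An $N$-tame object of $D_{\rm pur}(\mathcal A)$ is isomorphic to a finite type complex which is projective at every $n\ge N$.*

**Proof of Theorem B(2).** Compact objects have the stated form by Lemmas 4.2 and 4.3. Conversely, let $C$ be acyclic, of finite type, and projective at every $n\ge N$.

Let $g:C\to Y$ be a chain map to an acyclic complex, with $g_i=0$ for $i<n$, where $n\ge N$. Let $\beta,\gamma$ be the two projections from $C_n\times_{Y_n}Y_{n+1}$. Since $dg_n=0$, the map $\beta$ is an epimorphism. Equation (1) gives
$$g_n=d(\gamma\alpha+g_{n+1}s')+(g_ns)d,\qquad d(g_ns)=0.$$
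So a homotopy supported on $C_{n-1}$ and $C_n$ makes $g$ vanish in degrees $\le n$. On iterating, the sum of the homotopies is finite in each degree. Thus $g$ is null-homotopic.

For any acyclic $Y$, put $\tau Y=(\cdots\to Y_{N+1}\to Z_NY\to0)$. We have just shown that $\operatorname{Hom}_K(C,-)$ kills $\tau Y$ and $(\tau Y)[1]$. The cone of $\tau Y\to Y$ is homotopy equivalent to
$$Y'=(0\to Z_NY\to Y_N\to Y_{N-1}\to\cdots).$$
Hence $\operatorname{Hom}_K(C,Y)=\operatorname{Hom}_K(C,Y')$. The right side involves only finitely many terms of $C$, all finitely presented, so it preserves coproducts in $Y$. ∎

**Proof of Theorem B(3).** For acyclic $W$ and a map $u:M\to Z_0W$, put
$$u^*W=(\cdots\to W_2\to W_1\times_{Z_0W}M\to M\to0).$$
This is a resolution of $M$, and $u$ extends to a chain map $u^*W\to W$.

Assume the stated condition, and let $0\ne W\in S(\mathcal A)$. After shifting, there is a nonzero map $u:M\to W$ in $D_{\rm pur}$ with $M$ finitely presented. Apply the condition to $u^*W$. By B(2), $u$ factors through a compact object of $S(\mathcal A)$. So the compact objects generate.

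Conversely, assume compact generation, and let $Y$ be a resolution of a finitely presented $M$. By (F3), $Y$ is a filtered homotopy colimit of compact objects of $S(\mathcal A)$. Since $M$ is compact in $D_{\rm pur}$, the inclusion $M\to Y$ factors up to homotopy as $M\xrightarrow{u}C\to Y$, with $C$ as in B(2).

The resolution $u^*C$ is eventually projective of finite type. The composite $u^*C\to Y$ equals $1+dh$ in degree 0, for some $h:M\to Y_1$. Subtract the null-homotopic map defined by $h$. ∎

## 5. From complexes to global functions

From now on $X$ is noetherian. Fix an affine cover $U_1,\dots,U_r$ and coherent ideals $I_i$ with $V(I_i)=X\setminus U_i$. Put
$$\mathfrak a=\sum_i\Gamma(X,I_i)\subset\Gamma(X,\mathcal O_X).$$

*For every $f\in\mathfrak a$, the open set $X_f$ is affine.* Indeed, write $f=\sum f_i$ with $f_i\in\Gamma(X,I_i)$. The $f_i$ generate the unit ideal of $\Gamma(X_f,\mathcal O_X)$, and $X_{ff_i}$ is a principal open subset of $U_i$.

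The next lemma substitutes for vector bundles, of which $X$ may not have enough.

**Lemma 5.1.** *Let $L$ be coherent. There are ideals $J_1,\dots,J_m$ chosen, with repetition, from the $I_i$, integers $t>a\ge1$, and maps $\beta_l:J_l^a\to L$ such that:*

*(a) the restricted map $\beta:\bigoplus_lJ_l^t\to L$ is an epimorphism;*

*(b) for each $x$ and $l$, either $(J_l)_x=\mathcal O_x$ or $\beta_l(J_l^t)_x\subset\mathfrak m_xL_x$;*

*(c) every map $J_l^a\to J_l^t$ is multiplication by an element of $\mathfrak a$.*

*Proof.* By (F6), finitely many generators of each $L|_{U_i}$ extend to maps $I_i^a\to L$, for a common $a$. Then (a) and (b) hold for every $t>a$.

For (c), fix $I=I_i$. Put $H=\mathcal Hom(I^a,\mathcal O_X)$ and $H_t=\mathcal Hom(I^a,I^t)\subset H$. On an affine open, generators of $I^a$ give an embedding $H\subset\mathcal O^p$ with $H_t=H\cap I^t\mathcal O^p$. By Artin–Rees there is $c$ such that $H_t\subset I^{t-c}H$ for all $t\ge c$.

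Let $\mu:\mathcal O_X\to H$ be the multiplication map. Its kernel is killed by $I^a$. By Artin–Rees again, $\mu$ is injective on $I^u$ for some $u\ge1$.

For local sections $b$ of $I^a$ and $h$ of $H$, we have $bh=\mu(h(b))$. Hence, for $t\ge a+u+c$,
$$H_t\subset I^{a+u}H\subset\mu(I^u)\cong I^u.$$
Taking global sections proves (c). ∎

**Proposition 5.2.** *Let $C$ be a complex of coherent sheaves which is projective at $n$. If $H_n(C_x\otimes k(x))\ne0$, where the tensor product is termwise, then $f(x)=1$ for some $f\in\mathfrak a$.*

*Proof.* Apply (1) to the epimorphism of Lemma 5.1 for $L=C_n$. We obtain maps $\alpha_l:C_n\to J_l^t$ with
$$\varphi:=\sum_l\beta_l\alpha_l=1-ds'-sd.$$
Let $\bar\varphi$ be the induced endomorphism of the finite-dimensional space $(C_n)_x\otimes k(x)$. It preserves cycles and boundaries, and it is the identity on the nonzero homology. So 1 is an eigenvalue of $\bar\varphi$.

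Let $\Lambda=\{l:(J_l)_x=\mathcal O_x\}$. By Lemma 5.1(b), only the indices in $\Lambda$ contribute to $\bar\varphi$. Thus $\bar\varphi=\bar\beta\bar\alpha$ factors through $k(x)^\Lambda$. The matrix $A=\bar\alpha\bar\beta$ has the same nonzero eigenvalues as $\bar\varphi$, so $\det(1-A)=0$.

The entry $A_{ll'}$ is the value at $x$ of $\alpha_l\beta_{l'}:J_{l'}^a\to J_l^t\subset J_l^a$. A cyclic product $A_{l_1l_2}A_{l_2l_3}\cdots A_{l_pl_1}$ is therefore the value at $x$ of a map $J_{l_1}^a\to J_{l_1}^t$. By Lemma 5.1(c), it lies in the image of $\mathfrak a\to k(x)$.

Decomposing permutations into cycles expresses $1-\det(1-A)$ as an integer polynomial, without constant term, in such cyclic products. Hence $1=1-\det(1-A)$ lies in the image of $\mathfrak a$. ∎

In the next two lemmas $(T,S)$ is either pair on $X$. For $x\in X$, let $(R,\mathfrak m,k)$ be the completion of $\mathcal O_x$. Let $p:\operatorname{Spec}R\to X$ be the canonical flat morphism, and write $\widehat C_x=p^*C$. By Lemma 2.1, $p^*$ and $p_*$ give an adjunction between $T$ and $D_{\rm pur}(R)$.

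**Lemma 5.3.** *If $C\in T$ is $N$-tame, then $\widehat C_x$ is isomorphic in $D_{\rm pur}(R)$ to a finite type complex $F$ such that $F_n$ is free and $dF_{n+1}\subset\mathfrak mF_n$ for all $n\ge N$.*

*Proof.* Write $C$ as a retract of a finite type complex $G$. By (F4), $\widehat C_x$ is isomorphic to a finite type complex $F$.

Finitely generated $R$-modules form a Krull–Schmidt category. Working upwards in degree, remove contractible summands from $F$ until every differential lies in the radical of this category. This means that no component between indecomposable summands is invertible.

By (F1), the retraction is represented by chain maps $\iota:F\to\widehat G_x$ and $\pi:\widehat G_x\to F$ with $\pi\iota$ homotopic to 1. Fix $n\ge N$ and choose $\beta$ by Lemma 5.1 for $L=G_n$. The map $t_\beta$ vanishes on $C$, so $p^*(t_\beta)\iota$ is null-homotopic. Composing (2) with $\pi$ and absorbing the homotopy between $\pi\iota$ and 1 gives
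$$1_{F_n}=\sum_l\pi_n\,p^*(\beta_l)\,\alpha_l+ds'+sd.$$

The last two terms lie in the Jacobson radical of $\operatorname{End}(F_n)$. So do the terms with $(J_l)_x\ne\mathcal O_x$, since their images lie in $\mathfrak mF_n$. The sum of the remaining terms is therefore invertible, and it factors through a free module. Hence $F_n$ is free.

Finally, a radical map between free modules has entries in $\mathfrak m$. ∎

**Lemma 5.4.** *Let $x$ be singular. Suppose that, for every compact $C\in S$, the complex $F$ of Lemma 5.3 is bounded. Then $S$ is not compactly generated.*

*Proof.* The ring $R$ is not regular. By (F7), $E'=I_\lambda ik$ is a nonzero object of $K_{ac}(\operatorname{Inj}R)$, and
$$\operatorname{Hom}_K(k,E')=\operatorname{Hom}_K(E',E')\ne0.$$
Put $E=\Gamma_{\mathfrak m}E'$. Its terms are injective. It is acyclic because $\Gamma_{\mathfrak m}$ has finite cohomological dimension. The complex $\operatorname{Hom}(k,E)=\operatorname{Hom}(k,E')$ is not acyclic.

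Let $W=p_*E$. Since $E$ is $\mathfrak m$-torsion, the sections of $W$ on an open set are $E$ if the set contains $x$, and zero otherwise. Thus $W$ is acyclic. Its stalk $W_x=E$ is not pure acyclic, so $W\ne0$ in $S$.

For compact $C\in S$, the complex $F$ is bounded and acyclic. Since $E$ has injective terms,
$$\operatorname{Hom}_T(C,W[i])=\operatorname{Hom}_{K(R)}(F,E[i])=0\quad\text{for all }i.$$
So the compact objects do not generate. ∎

## 6. Proof of Theorem C

### Necessity

Suppose $(*)$ fails at a singular point $x$. Let $C\in S(\operatorname{Qcoh}X)$ be compact. By Theorem B(2), we may take $C$ eventually projective and of finite type. Proposition 5.2 gives $H_n(C_x\otimes k(x))=0$ for $n\gg0$.

Let $F$ be as in Lemma 5.3. Then $F\otimes_Rk$ is homotopy equivalent to $C_x\otimes k(x)$ and has zero differential in large degrees. Hence $F_n=0$ for $n\gg0$. By Lemma 5.4, $S(\operatorname{Qcoh}X)$ is not compactly generated.

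### Sufficiency

Assume $(*)$. Let $Y$ be an acyclic complex which is right orthogonal to all compact objects of $S(\operatorname{Qcoh}X)$. For coherent $M$, put $h_*(M)=H_*\operatorname{Hom}(M,Y)$. We must show that $h_*=0$.

**Step 1: long exact sequences.** A short exact sequence $0\to L\to M\to N\to0$ of coherent sheaves is a compact object of $S(\operatorname{Qcoh}X)$. So the total complex of
$$\operatorname{Hom}(N,Y)\to\operatorname{Hom}(M,Y)\to\operatorname{Hom}(L,Y)\tag{3}$$
is acyclic. Thus $h_*$ takes short exact sequences to long exact sequences.

Passing to stalks in Deligne's formula gives
$$\operatorname{Hom}_{\mathcal O_x}(M_x,Y_x)=\varinjlim_J\operatorname{Hom}(JM,Y),\tag{4}$$
where $J$ ranges over the coherent ideals with $J_x=\mathcal O_x$.

Every short exact sequence of finitely generated $\mathcal O_x$-modules is the stalk of a sequence $0\to L\to M\to N\to0$ as above. Apply (3) to $0\to L\cap JM\to JM\to JN\to0$ and take the colimit over $J$. By Artin–Rees, the systems $(L\cap JM)$ and $(JL)$ are mutually cofinal. Hence $H_*\operatorname{Hom}_{\mathcal O_x}(-,Y_x)$ also takes short exact sequences of finitely generated modules to long exact sequences.

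**Step 2: $\operatorname{Hom}_{\mathcal O_x}(k(x),Y_x)$ is acyclic for regular $x$.** The complex $\operatorname{Hom}(\mathcal O_x,Y_x)=Y_x$ is acyclic, and $k(x)$ has a finite free resolution. Apply Step 1.

**Step 3: the same holds for singular $x$.** Choose $f$ as in $(*)$ and put $g=1-f$. Let $j:U=X_f\to X$ be the inclusion. It is an affine morphism, so $j_*$ is exact.

For any complex $V$, write $V/g$ for the cone of multiplication by $g$. On $V/g$, the map $g$ is null-homotopic, so $f$ is homotopic to the identity. For coherent $M$,
$$\operatorname{Hom}(M,j_*j^*V)=\operatorname{Hom}(M,V)[1/f].$$
Therefore $V/g\to j_*j^*(V/g)$ is invertible in $D_{\rm pur}$. Equivalently, $g$ acts invertibly on $V'=\operatorname{cone}(V\to j_*j^*V)$.

Let $C$ be compact in $S(\operatorname{Qcoh}U)$, and put $E=(j_*C)/g$. This is an acyclic complex on which $g$ acts as zero in $D_{\rm pur}$. Hence $\operatorname{Hom}(E,V'[i])=0$ for all $i$. In the pure derived categories we obtain
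$$\operatorname{Hom}(E,V)=\operatorname{Hom}(E,j_*j^*V)=\operatorname{Hom}(C/g,j^*V).$$
So $E$ is compact in $S(\operatorname{Qcoh}X)$. By the choice of $Y$, we get $\operatorname{Hom}(C/g,j^*Y[i])=0$ for all $i$. Thus $g$ acts invertibly on every $\operatorname{Hom}(C,j^*Y[i])$.

Since $U$ is affine, the objects $C$ generate $S(\operatorname{Qcoh}U)$ by Theorem B(1). So $g$ acts invertibly on $j^*Y$ in $D_{\rm pur}$, and hence on $H_*\operatorname{Hom}(k(x),Y_x)$. It also acts there as zero, because $g(x)=0$. This homology therefore vanishes.

**Step 4: dévissage.** We prove $h_*(M)=0$ by noetherian induction on the support of $M$. By (F6) and Step 1, we may assume that $M$ is a nonzero ideal sheaf on an integral closed subscheme with generic point $x$. Then $M_x=k(x)$.

For every $J$ in (4), the sheaf $M/JM$ has strictly smaller support. By induction, $h_*(M)\to h_*(JM)$ is an isomorphism. Formula (4) and Steps 2 and 3 give
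$$h_*(M)=H_*\operatorname{Hom}(k(x),Y_x)=0.$$
So $Y$ is pure acyclic, and the compact objects generate. ∎

## 7. Proof of Theorem D

**(1)** If $X$ is affine, apply Theorem B(1).

Conversely, suppose the recollement exists. By Lemmas 4.2(b) and 4.3, $Q_\lambda\mathcal O_X$ is represented by a finite type complex $P$ which is projective at every degree. By Lemma 5.3, $\widehat P_x$ is homotopy equivalent to a finite type complex of free modules. It is also quasi-isomorphic to $\widehat{\mathcal O}_x$. Hence $H_0(P_x\otimes k(x))=k(x)$ for all $x$.

Let $x_1,\dots,x_q$ be the generic points of $X$. Proposition 5.2 gives $f_i\in\mathfrak a$ with $f_i(x_i)=1$. The product $\prod(1-f_i)$ is nilpotent, so $f=1-\prod(1-f_i)$ is a unit lying in $\mathfrak a$. Therefore $X=X_f$ is affine.

**(2)** If $X$ is semi-separated, apply Theorem A.

Conversely, suppose the geometric recollement exists. Let $j:U\to X$ be the inclusion of an affine open, and let $M$ be coherent. By Lemma 4.2(b) and (F4), $j^*Q_\lambda M$ is represented by a finite type complex $P$ of $\mathcal O(U)$-modules. Choose a quasi-isomorphism $P'\to P$ with $P'$ a finite type complex of free modules.

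By Lemma 5.3, the cone of this map becomes contractible after completion at each point of $U$. A short exact sequence of finitely generated modules which splits after every such completion is split. So the cone is contractible, and $P$ is K-projective. For every acyclic complex $Y$ on $U$, it follows that
$$\operatorname{Hom}_{D(\operatorname{Qcoh}X)}(M,j_*Y[i])=\operatorname{Hom}_{D_\otimes}(Q_\lambda M,j_*Y[i])=\operatorname{Hom}_K(P,Y[i])=0.$$
Nonzero homology of $j_*Y$ would be detected by a coherent subsheaf $M$ of its cycles. So $j_*Y$ is acyclic, and $j_*$ is exact.

Let $U'$ be another affine open. Write $V=U\cap U'=\bigcup_{i=1}^qU_{h_i}$ with $h_i\in\mathcal O(U)$. The functor $\Gamma(V,-)=\Gamma(U',j_*-)$ is exact on $\mathcal O(U)$-modules, and it kills $\mathcal O(U)/(h_1,\dots,h_q)$. So the $h_i$ generate the unit ideal of $\Gamma(V,\mathcal O_X)$. Hence $V$ is affine, and $X$ is semi-separated.

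**(3)** Let $A=k[u,v]$ and $A_0=k+(u,v)^2\subset A$. The finite map $\operatorname{Spec}A\to\operatorname{Spec}A_0$ is an isomorphism away from the origins. Glue the two spectra along this common open set $V$ to obtain $X$. Let $x\in\operatorname{Spec}A_0$ and $y\in\operatorname{Spec}A$ be the origins. The point $x$ is singular, since $A_0$ is not normal there.

Put $R_0=\widehat{\mathcal O}_x$ and $R=\widehat{\mathcal O}_y=k[[u,v]]=A\otimes_{A_0}R_0$. These rings have the same punctured spectrum $\widehat V$. We have $\Gamma(V,\mathcal O)=A$ and $\Gamma(\widehat V,\mathcal O)=R$. For quasi-coherent $M$ on $X$, flat base change gives natural isomorphisms
$$\Gamma(\widehat V,\widehat M_x)\otimes_Rk\;\cong\;\Gamma(V,M)\otimes_Ak\;\cong\;\Gamma(\widehat V,\widehat M_y)\otimes_Rk.\tag{5}$$
By Lemma 2.1, the functor $\Phi=\Gamma(\widehat V,-)\otimes_Rk$ acts termwise on both $D_{\rm pur}(R_0)$ and $D_{\rm pur}(R)$.

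Let $C\in S_\otimes(\mathcal O_X)$ be compact. Let $F^x$ and $F^y$ be the acyclic complexes given by Lemmas 4.2(a) and 5.3 at $x$ and $y$. In large degrees, $F^y$ is a minimal free resolution over the regular ring $R$, so $F^y$ is bounded. By (5), $\Phi(F^x)$ has bounded homology.

In large degrees, $\Phi(F^x)=F^x\otimes_{R_0}k$ has zero differential. Hence $F^x$ is bounded. By Lemma 5.4, $S_\otimes(\mathcal O_X)$ is not compactly generated. ∎
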